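# Factorizable sheaves on $\mathbb P^1$ and free $\mathfrak u$-modules

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Finkelberg and Schechtman [FS4] attach a perverse sheaf on a configuration space to $m$ modules over the small quantum group $\mathfrak u$, placed at $m$ points of $\mathbb P^1$. Their main theorem identifies its cohomology, together with the monodromy in the $m$ points, with Arkhipov's semiinfinite Tor. We give a short proof of this theorem. The precise statement is 7.2 below.

The proof rests on one computation, Lemma 5.2. A free module of rank one is the tensor product of a Verma module and a dual Verma module. Place the first at $0$ and the second at $\infty$. Contracting the affine line to $0$ shows that the resulting sheaf has no cohomology unless the configuration space is a point. It follows that, on free modules, geometric cohomology is the functor of coinvariants. Semiinfinite Tor is computed by the coinvariants of a two-sided complex of free modules, so the two theories agree.

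**1.2.** The only earlier proof we know is the one sketched in [FS4] and reprinted in [BFS]. It builds a two-sided Čech resolution from many auxiliary points and matches it with an explicit algebraic complex. This requires a computation of cohomology over the affine line by Hochschild complexes, a comparison theorem for resolutions, and a double limit formula for Tor. None of these is needed here.

From [FS4] we take only the objects occurring in the statement: the cohesive local system, the glued sheaf, semiinfinite Tor, and Lusztig's braiding and balance. Like the original proof, ours relies on the local theory of [FS3]; the facts used are listed in 2.4. We prove, rather than assume, that the local equivalence respects braiding and balance.

**1.3.** Several ingredients are borrowed. The projectivity in Lemma 4.2 belongs to Arkhipov's theory [Ar] and appears in [FS4, 4.1.1]. Standard sheaves are inserted at auxiliary points, one of them sent to infinity, in [FS4, 8.8]. The contraction argument is the familiar one behind the orthogonality of standard and costandard sheaves, and 5.4 is an Eilenberg–Watts argument. Lemma 6.2 is a variant of a result of Lusztig quoted without proof in [FS4, 6.2.1]. Our proof of it adapts the highest weight theory of Drinfeld doubles, cf. [RS].

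Related work, not used here, includes the categorical description of semiinfinite cohomology in [BP] and the treatment of factorizable sheaves by Koszul duality in [G].

**1.4. Notations.** References III.x and IV.x are to [FS3] and [FS4], whose standing assumptions we keep. Thus $B$ is the ground field and $\zeta$ is a primitive root of unity of order $l$ prime to $6$. The root lattice $Y$ lies in the weight lattice $X$, and we write $i$ for the simple root indexed by $i\in I$. We put $Y^+=\mathbb N[I]$ and write $\lambda\le\mu$ if $\mu-\lambda\in Y^+$.

The category $\mathcal C$ consists of finite dimensional $X$-graded $\mathfrak u$-modules on which $\mathfrak u^0$ acts through the grading. Set
$$\omega=2(l-1)\rho,\qquad b(\lambda)=\zeta^{\lambda\cdot(\lambda+2\rho)}.$$
Then
$$b(\lambda+\mu)=b(\lambda)\,b(\mu)\,\zeta^{2\lambda\cdot\mu},\qquad b(-i)=1.\tag{1}$$

---

## CHAPTER 1. Gluing and fusion

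## 2. Recollections

**2.1. Divisors.** Let $C$ be $\mathbb A^1$ or $\mathbb P^1$, with distinct marked points $z=(z_1,\dots,z_m)$. A *divisor* is a finite sum $\sum\nu_x x$ with $\nu_x\in X$, and with $\nu_x\in-Y^+$ at every unmarked point. Its *degree* is $\sum\nu_x$.

Fix $\vec\mu\in X^m$. The divisors of degree $\nu$ with $\nu_{z_k}\le\mu_k$ for all $k$ are those of the form $\sum\mu_kz_k-D$, where
$$D\in\prod_i\operatorname{Sym}^{a_i}C,\qquad \alpha=\sum a_i\,i=\sum\mu_k-\nu .$$
This space is denoted by $\mathbb A^\alpha$ or $\mathcal P^\alpha$; it is empty if $\alpha\notin Y^+$. We call the points of $D$ *moving*. A moving point of colour $i$ has weight $-i$.

Increasing $\vec\mu$ gives closed embeddings, and we identify a sheaf with its direct images under them. So a sheaf on the space of divisors is a sheaf on one of these finite dimensional pieces, and $\vec\mu$ can be suppressed. All our sheaves are smooth along the stratification by coincidences of points.

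**2.2. The local system.** Consider configurations of distinct weighted points of $\mathbb A^1$, each with a nonzero tangent vector. They carry a rank one local system $\mathcal I$, trivialized over real configurations (IV.2.5). A half-turn of two points of weights $\lambda,\mu$ acts by $\zeta^{\lambda\cdot\mu}$, with an extra sign when moving points of one colour are exchanged. A full turn of the tangent vector at a point of weight $\lambda$ acts by $b(\lambda)$. By (1), tangent vectors at moving points may be forgotten.

Throughout, turns are taken in the sense for which these formulas hold. This is the sense that must be matched with the braiding of $\mathcal C$, as one sees on highest weight vectors.

On $\mathbb P^1$, the letter $\mathcal I$ denotes the cohesive local system of IV.2.8, of which we need only the part of total weight $\omega$.

In both cases $\mathcal I$ *factorizes*, associatively. Suppose that the points inside a disc have total weight $\nu$. Then $\mathcal I$ is the external product of the system for the inner points with the system for the outer points and one additional point of weight $\nu$ at the centre.

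Give the marked points weights $\vec\nu$. We write $\mathcal I^\bullet_{\vec\nu}$ for the perverse intermediate extension of $\mathcal I$ to the space where moving points may meet each other, but not the marked points. It inherits the factorization.

**2.3. Gluing.** Let $\mathcal{FS}$ be the category of finite factorizable sheaves. An object $\mathcal X$ consists of perverse sheaves $\mathcal X_\nu$ on the divisors of degree $\nu$ on $\mathbb A^1$, marked at $0$, together with factorization isomorphisms.

Let $\vec{\mathcal X}=(\mathcal X_1,\dots,\mathcal X_m)$, and equip the $z_k$ with nonzero tangent vectors. Choose disjoint discs centred at the $z_k$, parametrized compatibly with these vectors. The divisors that avoid the boundary circles and have degree $\nu_k$ in the $k$-th disc form an open set, which we call a *chart*. Every divisor lies in a chart. The glued sheaf (III.10.3, IV.3.5–3.6) is defined to be
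$$\mathcal X_{1,\nu_1}\boxtimes\dots\boxtimes\mathcal X_{m,\nu_m}\boxtimes\mathcal I^\bullet_{\vec\nu}\tag{2}$$
on each chart, with the factorization isomorphisms as transition maps.

We denote it by $\mathcal A_z(\vec{\mathcal X})_\nu$ on $\mathbb A^1$ in degree $\nu$, and by $\mathcal G_z(\vec{\mathcal X})$ on $\mathbb P^1$ in degree $\omega$. At points of $\mathbb A^1$ the tangent vectors are $\partial/\partial x$ unless we say otherwise. These functors are $B$-linear and exact in each variable, because (2) is. Put
$$\mathbb H^i_z(\vec{\mathcal X})=H^i\big(\mathcal P^\alpha,\mathcal G_z(\vec{\mathcal X})\big).$$

Now let the marked points and their tangent vectors vary over the space $T\mathcal P^{om}$ of all such data, which has complex dimension $2m$. One obtains the perverse sheaf $\mathcal X^\alpha_{\vec\mu}$ of IV.3.5 on $T\mathcal P^{om}\times\mathcal P^\alpha$. The projection $\bar\eta$ to the first factor is proper. Isotopies of the sphere trivialize it locally, together with the stratification. Hence $R^{i-2m}\bar\eta_*\mathcal X^\alpha_{\vec\mu}$ is a local system with stalks $\mathbb H^i_z(\vec{\mathcal X})$.

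**2.4. The local theory.** Let $\mathcal O_m$ be the space of $m$ distinct ordered points of $\mathbb A^1$. We use the following from [FS3].

**(A)** (III.11.) For $z\in\mathcal O_m$, the nearby cycles $\Psi_{t\to0^+}\mathcal A_{tz}(\vec{\mathcal X})_\nu$, with the induced factorization isomorphisms, form an object $\otimes_z\vec{\mathcal X}$ of $\mathcal{FS}$, locally constant in $z$. This defines the braided tensor structure of $\mathcal{FS}$. At a real increasing $z$ one gets $\mathcal X_1\otimes\dots\otimes\mathcal X_m$, and the braiding is transport along a half-turn.

**(B)** (III.12, III.17.) The vanishing cycles functor $\Phi:\mathcal{FS}\to\mathcal C$ is an equivalence of tensor categories. If the coefficient at $0$ is at most $\lambda$ on the support of $\mathcal X$, then $\mathcal X_\lambda$ is a vector space and $\Phi(\mathcal X)_\lambda=\mathcal X_\lambda$. On such top components, the tensor structure of $\Phi$ is by construction the real trivialization of $\mathcal I$.

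**(C)** (III.6, III.13.) Let $\mathcal M(\lambda)$ and $D\mathcal M(\lambda)$ be the $!$- and $*$-extensions of $\mathcal I^\bullet_\lambda$ across the locus where a moving point meets $0$. They belong to $\mathcal{FS}$, and $\Phi$ takes them to the Verma module $M(\lambda)$ and the dual Verma module $DM(\lambda)$ of highest weight $\lambda$.

## 3. Collision of the marked points

The subscript $0$ in $\mathcal G_0$ and $\mathbb H_0$ refers to a single marked point at the origin.

**3.1. Proposition.** *There is an isomorphism of local systems on $\mathcal O_m$, natural in $\vec{\mathcal X}$,*
$$\mathbb H^i_z(\vec{\mathcal X})\cong\mathbb H^i_0(\otimes_z\vec{\mathcal X}).$$

**Proof.** Fix $\vec\mu$, so that the sheaves $\mathcal G_{tz}$, $0<t\le1$, all live on one compact space $\mathcal P^\alpha$. Let $\Delta$ be a disc centred at $0$. For small $t$ it contains all the $tz_k$. On the open set of divisors that avoid $\partial\Delta$ and have degree $\nu$ in $\Delta$, we have
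$$\mathcal G_{tz}(\vec{\mathcal X})\cong\mathcal A_{tz}(\vec{\mathcal X})_\nu\boxtimes\mathcal I^\bullet_\nu.\tag{3}$$
To see this, cover the set by charts whose discs lie in $\Delta$. By (2), both sides have the same factors $\mathcal X_{k,\nu_k}$. The remaining factors are identified by the factorization of $\mathcal I^\bullet$ along $\partial\Delta$. By associativity, these identifications commute with the transition maps. Associativity also shows that the isomorphisms (3) for two concentric discs differ by the factorization isomorphisms of $\mathcal A_{tz}$ and $\mathcal I^\bullet$.

The last factor in (3) does not depend on $t$. So the nearby cycles of (3) are $(\otimes_z\vec{\mathcal X})_\nu\boxtimes\mathcal I^\bullet_\nu$. By (A), these sheaves and their transition maps are exactly the gluing data for $\otimes_z\vec{\mathcal X}$. Therefore
$$\Psi_{t\to0^+}\,\mathcal G_{tz}(\vec{\mathcal X})\cong\mathcal G_0(\otimes_z\vec{\mathcal X}).$$
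By proper base change, the cohomology of the left side is the limit of $\mathbb H^i_{tz}(\vec{\mathcal X})$ as $t\to0^+$. By local constancy in $t$, this limit is $\mathbb H^i_z(\vec{\mathcal X})$. The whole argument applies with $z$ as a parameter. $\Box$

---

## CHAPTER 2. Free modules

## 4. Semiinfinite Tor

**4.1.** Let $U(\nu)$ be the module induced from the one-dimensional $\mathfrak u^0$-module of weight $\nu$. We have $\operatorname{Hom}_{\mathcal C}(U(\nu),N)=N_\nu$, so $U(\nu)$ is projective. A *free* module is a finite direct sum of modules $U(\nu)$.

The modules $M(\lambda)$ and $M^+(\lambda)$ are induced from the weight $\lambda$ characters of $\mathfrak u^{\ge0}$ and $\mathfrak u^{\le0}$ respectively. The algebra $\mathfrak u^+$ is Frobenius with top degree $\omega$, which gives [AJS, 4.10]
$$DM(\lambda)\cong M^+(\lambda-\omega).\tag{4}$$
The coinvariants of $N\in\mathcal C$ are
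$$B\otimes_{\mathcal C}N=N_0\Big/\sum_i(E_iN_{-i}+F_iN_i).$$
For $N=U(\nu)$ this is $B$ if $\nu=0$, and zero otherwise.

**4.2. Lemma.** *We have $M(\lambda)\otimes M^+(\mu)\cong U(\lambda+\mu)\cong M^+(\mu)\otimes M(\lambda)$. The tensor product, in either order, of a module induced from $\mathfrak u^{\ge0}$ and a module induced from $\mathfrak u^{\le0}$ is free.*

**Proof.** By the triangular decomposition, the restriction of $M^+(\mu)$ to $\mathfrak u^{\ge0}$ is induced from the weight $\mu$ character of $\mathfrak u^0$. The tensor identity $\operatorname{Ind}(V)\otimes N\cong\operatorname{Ind}(V\otimes N)$, applied twice, gives the first isomorphism. Its mirror image gives the second.

Induced modules of the two kinds are filtered by modules $M(\lambda)$ and $M^+(\mu)$ respectively. Their product is thus filtered by modules $U(\nu)$, and the filtration splits by projectivity. $\Box$

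**4.3.** We recall the definition IV.4.7. Choose a left resolution $P_\swarrow\to B$ by modules induced from $\mathfrak u^{\ge0}$, and a right resolution $B\to P_\searrow$ by modules induced from $\mathfrak u^{\le0}$. Both must be *convex*: their weights are bounded above, and for each $\nu$ only finitely many terms have a weight $\ge\nu$. For example, one may take the terms $M(0)\otimes(\ker(M(0)\to B))^{\otimes a}$ and $DM(0)\otimes(DM(0)/B)^{\otimes a}$, $a\ge0$. Then
$$\operatorname{Tor}^{\mathcal C}_{\frac\infty2-i}(B,N)=H^i\big(sP_\swarrow\otimes_{\mathcal C}(P_\searrow\otimes N)\big).$$
Here $s$ turns left modules into right modules by the antipode, and $\otimes_{\mathcal C}$ is the weight zero part of $\otimes_{\mathfrak u}$. Since $sV\otimes_{\mathcal C}W=B\otimes_{\mathcal C}(W\otimes V)$, we can rewrite this as
$$\operatorname{Tor}^{\mathcal C}_{\frac\infty2-i}(B,N)=H^i\big(\operatorname{Tot}\,B\otimes_{\mathcal C}Q(N)\big),\qquad Q(N)=P_\searrow\otimes N\otimes P_\swarrow.\tag{5}$$

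The double complex $Q(N)$ has two properties.

(a) *Its terms are free.* Indeed, the terms of $P_\searrow\otimes N$ are induced from $\mathfrak u^{\le0}$ by the tensor identity, so 4.2 applies.

(b) *For each $\nu$, only finitely many terms have a weight $\ge\nu$.* Indeed, the weights of all three factors are bounded above, so such a weight forces a lower bound on the weight taken from each resolution. Convexity then leaves finitely many terms.

## 5. Cohomology with one marked point

For $N\in\mathcal C$ put $G(N)=\mathcal G_0(\Phi^{-1}N)$ and $\mathbb H^i(N)=\mathbb H^i_0(\Phi^{-1}N)$. The functor $G$ is exact.

**5.1. Lemma.** *If $N$ has no weight $\ge\omega$, then $G(N)=0$.*

**Proof.** Each composition factor of $N$ is a quotient of some $M(\lambda)$ with $\lambda\not\ge\omega$. By (C), the coefficient at $0$ is at most $\lambda$ on the support of $G(M(\lambda))$. But in a divisor of degree $\omega$ this coefficient is at least $\omega$. Hence $G(M(\lambda))=0$, and the claim follows by exactness. $\Box$

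**5.2. Lemma.** *The space $\mathbb H^\bullet(U(\nu))$ is zero if $\nu\ne0$. It is a line in degree $0$ if $\nu=0$.*

**Proof.** By 4.2 and (4), $U(\nu)\cong M(\nu)\otimes DM(\omega)$. By (B), (C) and 3.1,
$$\mathbb H^\bullet(U(\nu))\cong\mathbb H^\bullet_z\big(\mathcal M(\nu),D\mathcal M(\omega)\big)$$
for $z\in\mathcal O_2$. By local constancy the same holds for $z=(0,\infty)$.

Let $\mathcal K$ be the glued sheaf for this last $z$. Taking $\vec\mu=(\nu,\omega)$, we see that it lives on $\mathcal P^\nu$. If $\nu\notin Y^+$, this space is empty. If $\nu=0$, it is a point and $\mathcal K$ is a line in degree $0$.

Suppose that $\nu>0$. Let $j:\mathbb A^\nu\hookrightarrow\mathcal P^\nu$ be the open set where no moving point is at $\infty$. Let $o\in\mathbb A^\nu$ be the configuration with all moving points at $0$. By (2) and (C), the $*$-extension at $\infty$ gives $\mathcal K=Rj_*j^*\mathcal K$, and the $!$-extension at $0$ gives $\mathcal K_o=0$. The dilations $x\mapsto tx$, $t>0$, preserve the stratification and contract $\mathbb A^\nu$ to $o$. Therefore
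$$R\Gamma(\mathcal P^\nu,\mathcal K)=R\Gamma(\mathbb A^\nu,\mathcal K)=\mathcal K_o=0 .$$

The middle equality is [KS, 3.7.5]: if a bounded complex on a real vector space has cohomology sheaves locally constant along open rays, then its derived global sections equal its stalk at the origin. To apply it, use the coefficients of monic polynomials as coordinates on $\mathbb A^\nu$. A dilation multiplies a coordinate $c$ by $t^d$ for some $d>0$, and the homeomorphism $c\mapsto c|c|^{1/d-1}$ turns this into multiplication by $t$. $\Box$

**5.3. Normalization.** Fix once and for all a nonzero vector $e\in\mathbb H^0(U(0))$. A choice of this kind is already implicit in the word "canonical" in IV.8.11. Indeed, the cohesive local system has scalar automorphisms, which rescale the geometric side of the theorem and do not act on the algebraic side.

**5.4. Corollary.** *For a free module $P$ we have $\mathbb H^i(P)=0$ for $i\ne0$, and there is an isomorphism $B\otimes_{\mathcal C}P\cong\mathbb H^0(P)$, natural in $P$.*

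**Proof.** The vanishing follows from 5.2. A vector $p\in P_0$ defines a morphism $\hat p:U(0)\to P$, and $p\mapsto\mathbb H^0(\hat p)(e)$ is a natural linear map $P_0\to\mathbb H^0(P)$.

If $p$ lies in $E_iP_{-i}$ or $F_iP_i$, then $\hat p$ factors through $U(-i)$ or $U(i)$. In that case $p$ goes to zero, by 5.2. So we obtain a natural map $B\otimes_{\mathcal C}P\to\mathbb H^0(P)$.

For $P=U(\nu)$ with $\nu\ne0$, both sides vanish. For $P=U(0)$, both sides are lines and the generator goes to $e$. $\Box$

**5.5. Theorem.** *There is an isomorphism $\mathbb H^i(N)\cong\operatorname{Tor}^{\mathcal C}_{\frac\infty2-i}(B,N)$, natural in $N\in\mathcal C$.*

**Proof.** By 5.1, convexity and 4.3(b), the complexes $G(P_\searrow\otimes N)$ and $G(Q(N))$ have only finitely many nonzero terms. Since $G$ is exact, the two augmentations give quasi-isomorphisms of bounded complexes of perverse sheaves
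$$G(N)\longrightarrow G(P_\searrow\otimes N)\longleftarrow\operatorname{Tot}G(Q(N)).$$
The inclusion of perverse sheaves in the constructible derived category extends to a triangulated functor on their bounded derived category [BBD, 3.1.10]. So these three complexes have the same hypercohomology.

By 4.3(a) and 5.4, each term of the complex on the right has cohomology in degree $0$ only. Its hypercohomology is therefore the cohomology of the complex
$$\operatorname{Tot}\,\mathbb H^0(Q(N))\cong\operatorname{Tot}\,B\otimes_{\mathcal C}Q(N).$$
Now compare with (5). Every step is natural in $N$. $\Box$

Together with 3.1, this identifies the stalks in the main theorem. It remains to identify the monodromy.

---

## CHAPTER 3. Monodromy

## 6. Braiding and balance

**6.1.** Let $R$ and $\theta$ be the braiding and balance of $\mathcal C$ from IV.6, so that
$$\theta_{V\otimes W}=R_{W,V}R_{V,W}(\theta_V\otimes\theta_W).$$
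We use only their values on the highest weight vectors $v_\lambda$ of the simple modules $L(\lambda)$:
$$R(v_\lambda\otimes v_\mu)=\zeta^{\lambda\cdot\mu}\,v_\mu\otimes v_\lambda,\qquad\theta v_\lambda=b(\lambda)v_\lambda.\tag{6}$$
(Here $b(\lambda)=\zeta^{2n(\lambda)}$ in the notation of IV.3.1. The exponent is printed as $n(\lambda)$ in IV.6.4–6.5, but the balance axiom requires the factor $2$.)

We write the coproduct as
$$E_i\mapsto E_i\otimes\tilde K_i+1\otimes E_i,\qquad F_i\mapsto F_i\otimes1+\tilde K_i^{-1}\otimes F_i,$$
where $\tilde K_i$ acts on weight $\lambda$ by $\zeta^{i\cdot\lambda}$. For the opposite convention, read the tensor products in the next proof backwards.

**6.2. Lemma.** *At most one pair consisting of a braiding and a balance on $\mathcal C$ satisfies (6).*

**Proof.** Let $(R,\theta)$ be any such pair. The Steinberg module $\mathrm{St}=L((l-1)\rho)$ is simple and projective [AP, 3.14]. Any module $N$ is a quotient of $\mathrm{St}^*\otimes\mathrm{St}\otimes N$. Tensoring with $\mathrm{St}$ splits a composition series of $N$, so the latter module is a direct sum of tensor products of simple modules. By naturality and the hexagon and balance axioms, it suffices to determine $R_{V,W}$ for arbitrary $V$ and simple $W=L(\mu)$.

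Call a weight vector $w\in W$ *extreme* if $R(v\otimes w)\in W\otimes v$ for every weight vector $v$ of every $V$.

*Step 1. A nonzero extreme vector exists.* For homogeneous $v\in V$ and $\xi\in V^*$, define a homogeneous operator on $W$ by
$$T_{\xi,v}(w)=(1\otimes\xi)R(v\otimes w).$$
The hexagon axiom gives $T_{\xi,v}T_{\xi',v'}=T_{\xi\otimes\xi',v\otimes v'}$. Naturality gives $T_{\xi,v}=0$ whenever $\xi(\mathfrak uv)=0$.

Choose $d$ such that the monomials of length less than $d$ in the $E_i,F_i$ span $\mathfrak u$ over $\mathfrak u^0$. Such a monomial takes $v_1\otimes\dots\otimes v_d$ to a sum of tensors, in each of which some factor $v_j$ is unchanged up to a scalar. Hence any product of $d$ operators $T_{\xi,v}$ with $\xi(v)=0$ vanishes. So some nonzero weight vector is killed by all these operators, and this vector is extreme.

*Step 2. If $w\in W_\nu$ is extreme, then*
$$R(v\otimes w)=\zeta^{\lambda\cdot\nu}\,w\otimes v\qquad\text{for all }V\text{ and all }v\in V_\lambda.\tag{7}$$
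Write $R(v_\lambda\otimes w)=w'\otimes v_\lambda$. Extremality, applied to $v+v_\lambda\in V\oplus L(\lambda)$, shows that $R(v\otimes w)=w'\otimes v$ with the same $w'$.

Apply a monomial $a$ of degree $\mu-\nu$ in the $E_i$ to the equality defining $w'$. Since $aw$ has the highest weight $\mu$, formula (6) gives
$$\zeta^{\lambda\cdot\mu}\,aw=\zeta^{\lambda\cdot(\mu-\nu)}\,aw'.$$
As $W$ is simple, no nonzero vector of $W_\nu$ is killed by all such $a$. Thus $w'=\zeta^{\lambda\cdot\nu}w$.

*Step 3. An extreme vector is a lowest weight vector.* Apply $F_i$ to (7). By (7) for $F_iv$, the terms in $w\otimes F_iv$ cancel, and we are left with
$$R(v\otimes F_iw)=\zeta^{\lambda\cdot(\nu+i)}\,F_iw\otimes v .$$
So $F_iw$ is extreme. It has weight $\nu-i$, so by Step 2 the scalar can also be written as $\zeta^{\lambda\cdot(\nu-i)}$. Since $\zeta^{2\lambda\cdot i}\ne1$ for some $\lambda$, we get $F_iw=0$.

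Thus (7) holds for the lowest weight vector $w$ of $W$. Since $w$ generates $W$, the subspace $V\otimes w$ generates $V\otimes W$. Hence (7) determines $R_{V,W}$. $\Box$

**6.3.** Let $\mathcal X\in\mathcal{FS}$. The sheaf $\mathcal X_\nu$ is smooth along a rotation invariant stratification, so a full turn of $\mathbb A^1$ about $0$ induces a natural automorphism $r$ of $\mathcal X_\nu$. Put $\vartheta=b(\nu)\,r^{-1}$ on $\mathcal X_\nu$.

**6.4. Proposition.** (i) *$\vartheta$ is a balance on $\mathcal{FS}$.*

(ii) *A full turn of the tangent vector at $z_k$ acts on $\mathcal G_z(\vec{\mathcal X})$ through $\vartheta_{\mathcal X_k}$.*

(iii) *$\Phi$ takes the braiding of $\mathcal{FS}$ to $R$, and $\vartheta$ to $\theta$.*

**Proof.** (i) Turn an entire configuration in $\mathbb A^1$ once, keeping the tangent vectors parallel. Each pair of points makes one full turn. By (1), the resulting action on $\mathcal I^\bullet_{\vec\nu}$ in degree $\nu$ is the scalar $b(\nu)/\prod_kb(\nu_k)$. So on the chart (2) for $\mathcal A(\vec{\mathcal X})_\nu$, the turn $\tilde r$ of all points, marked and moving, satisfies
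$$b(\nu)\,\tilde r^{-1}=\vartheta\boxtimes\dots\boxtimes\vartheta\boxtimes1.\tag{8}$$

For a single marked point at $0$, this says that $\vartheta$ commutes with factorization. It is therefore an automorphism of $\mathcal X$.

For $m=2$, pass to nearby cycles. Then $\tilde r$ becomes the product of the turn $r$ of the moving points and the turn of $z\in\mathcal O_2$. By (A), the latter is the square of the braiding. So (8) becomes the balance axiom.

(ii) In the chart (2), turn the parametrization of the $k$-th disc once, leaving all points in place. The coordinates of the inner points turn in the opposite sense, which contributes $r^{-1}$. The factor $\mathcal I^\bullet_{\vec\nu}$ contributes $b(\nu_k)$. The product is $\vartheta$.

(iii) The top component of $\mathcal M(\lambda)$ lives on a point, so there $r=1$ and $\vartheta=b(\lambda)$. On the top component of $\mathcal M(\lambda)\otimes\mathcal M(\mu)$, the braiding is the half-turn monodromy $\zeta^{\lambda\cdot\mu}$ of $\mathcal I$. By (B) and (C), the pair transported to $\mathcal C$ satisfies (6) on Verma modules, and hence on their simple quotients. Now apply 6.2. $\Box$

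## 7. Global sections over $\mathbb P^1$

**7.1.** The glued sheaf is $\mathrm{PGL}_2(\mathbb C)$-equivariant, so its direct images descend to
$$\underline{T\mathcal P}^{om}=T\mathcal P^{om}/\mathrm{PGL}_2(\mathbb C).$$
As base point, take $z_1<\dots<z_m$ real, with tangent vectors pointing to the right.

The marked points that avoid $\infty$, with their tangent vectors, form the Zariski open subset $\mathcal O_m\times(\mathbb C^*)^m$ of $T\mathcal P^{om}$. Its fundamental group $\Gamma$ is the product of the pure braid group and $\mathbb Z^m$. The map $\Gamma\to\pi_1(\underline{T\mathcal P}^{om})$ is surjective, because we have removed a divisor from a connected manifold and then divided by a connected group.

The group $\Gamma$ acts on a product $V_1\otimes\dots\otimes V_m$ in $\mathcal C$: braids act through $R$, and the $k$-th copy of $\mathbb Z$ acts through $\theta_{V_k}$. Hence $\Gamma$ acts on the semiinfinite Tor of this product. We mark the corresponding local system by $\heartsuit$.

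**7.2. Theorem** ([FS4, 8.4 and 8.11]). *Let $\mathcal X_1,\dots,\mathcal X_m\in\mathcal{FS}$. Let $\mu_k\ge\lambda(\mathcal X_k)$ be weights such that*
$$\alpha=\sum_k\mu_k-2(l-1)\rho\in\mathbb N[I].$$
*For every $i\in\mathbb Z$ there is an isomorphism of local systems on $\underline{T\mathcal P}^{om}$,*
$$R^{i-2m}\bar\eta_*\mathcal X^\alpha_{\vec\mu}\;\cong\;\operatorname{Tor}^{\mathcal C}_{\frac\infty2-i}\big(B,\Phi(\mathcal X_1)\otimes\dots\otimes\Phi(\mathcal X_m)\big)^\heartsuit .$$
*It is natural in the $\mathcal X_k$, and canonical once the normalization 5.3 is fixed.*

**Proof.** At the base point, 3.1, (B) and 5.5 give natural isomorphisms
$$\mathbb H^i_z(\vec{\mathcal X})\cong\mathbb H^i_0(\mathcal X_1\otimes\dots\otimes\mathcal X_m)\cong\operatorname{Tor}^{\mathcal C}_{\frac\infty2-i}\big(B,\Phi(\mathcal X_1)\otimes\dots\otimes\Phi(\mathcal X_m)\big).$$

By 3.1 and (A), a pure braid acts on the middle term through the braiding of $\mathcal{FS}$. By 6.4(ii) and naturality, a turn of the $k$-th tangent vector acts on it through $\vartheta_{\mathcal X_k}$. By 6.4(iii) and the naturality of 5.5, these become the actions of $R$ and $\theta$ on the last term.

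So the composite isomorphism is $\Gamma$-equivariant. The action on the first term factors through the quotient $\pi_1(\underline{T\mathcal P}^{om})$ of $\Gamma$. The same is then true of the last term, and the two local systems are identified. $\Box$

**7.3. Remark.** Apart from the recollections of Section 2, the order of $\zeta$ entered only through (1), (4), the inequalities $\zeta^{i\cdot i}\ne1$, and the existence of a simple projective module. The proof therefore also applies to the other orders treated in IV.9.1 and [BFS, Part 0], under the restrictions imposed there. One takes $\omega=2\rho_\ell$, $b(\lambda)=\zeta^{\lambda\cdot(\lambda-2\rho_\ell)}$ and $\mathrm{St}=L(\rho_\ell)$.
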